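# Lifetime of the mode coupling solution in a model without disorder.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the spherical Amit-Roginsky $\phi^3$ model with $N$ components follows the mode coupling equations of Franz and Hertz. Its ground state energy is of order $-N^{4/3}$, so the equations miss the true equilibrium at every temperature. At high temperature we prove that they hold for a time whose logarithm is of order $N^{1/3}$, and no longer. The coefficient is asymptotically exact for large $T$. The upper bound also holds in the glassy phase, where it sets a limit to aging.

PACS 6470P, 7510N

The mean field theory of aging is well developed for systems with quenched disorder. The two-time equations of the spherical $p$-spin glass [1] have been derived rigorously [2], and their high temperature solution is understood [3]. A real glass differs from these models in two respects: its Hamiltonian is not random, and it can decay to a crystal by nucleation. Some non-random models are known to have both glassy and crystalline states [4].

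Franz and Hertz (FH) [5] removed the disorder from the dynamical theory. They argued that the spherical Amit-Roginsky (AR) model [6] obeys the mode coupling (MC) equations of the $p=3$ spin glass, and therefore ages; see also [7]. Their argument is perturbative and concerns times that stay fixed as $N\to\infty$. Later work [8,9] has examined the diagrams that dominate this limit, now called melonic. Such an expansion cannot tell how long a finite system follows the limiting equations.

Two results on other models are closest to this question. Herderschee and Winer [10] found a melonic tensor model with a superextensive ground state. Ben Arous, Gheissari and Jagannath [11] studied a Gaussian landscape with a planted well. They showed that, from suitable Gibbs initial conditions, entropy keeps the dynamics out of the well for a stretched exponential time. In the AR model nothing is planted and there is no disorder to average over.

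This letter carries the FH result to times that diverge with $N$, and locates the time at which it fails. We obtain three results. The ground state energy is $H_{\min}\asymp-N^{4/3}$, eq. (12). At high temperature the MC equations hold uniformly up to stretched exponential times, eq. (21). At every temperature they fail from a time $\exp O(N^{1/3})$ onwards, eq. (26). The two bounds meet for large $T$, where the lifetime $t_*$ is given by $\ln t_*\simeq T^2N^3/54H_{\min}^2$.

Let $l$ be even and $n=2l+1$. In a real orthonormal basis of the spin $l$ representation, $\sqrt n$ times the $3j$ symbol is a real symmetric traceless tensor $\gamma$. We write the complex field of FH as $\psi=(x^1+ix^2)/\sqrt2$, so that $x$ has $N=2n$ real components. In units $g=\tilde q=1$ the model is

$$H(x)=\tfrac16\Gamma(x,x,x),\qquad |x|^2=N. \tag{1}$$

Here $\Gamma=\gamma\otimes d$, where $d$ is the symmetric tensor on $\mathbb R^2$ with $d_{111}=-d_{122}=1/\sqrt2$ and $d_{112}=d_{222}=0$. The symmetry group $SO(3)\times S_3$ acts absolutely irreducibly. Everything below also holds for the real model, $\Gamma=\gamma$ and $N=n$.

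Partial contractions give a matrix $\Gamma(x)$, which is the Hessian of $H$, and a vector $\Gamma(x,y)$. The orthogonality relation

$$\sum_{bc}\gamma_{abc}\gamma_{a'bc}=\delta_{aa'} \tag{2}$$

says that $\gamma$ is an isometry from $\mathbb R^n$ to $\mathbb R^n\otimes\mathbb R^n$. Constants $c>0$ are independent of $N$ and may change from line to line.

The Langevin dynamics $x(t)$ is the diffusion on the sphere with generator $T\Delta_S-\nabla_SH\cdot\nabla_S$. It starts from the uniform measure, and $T>0$ is fixed. The FH equations for the correlation, the response and the energy per component are, for $t>t'$,

$$\begin{aligned}
\partial_tC(t,t')&=-\mu(t)C(t,t')+\int_0^t\!ds\,C(t,s)r(t,s)C(t',s)+\tfrac12\int_0^{t'}\!ds\,C^2(t,s)r(t',s),\\
\partial_tr(t,t')&=-\mu(t)r(t,t')+\int_{t'}^t\!ds\,C(t,s)r(t,s)r(s,t'),\\
e(t)&=-\tfrac12\int_0^t\!ds\,C^2(t,s)r(t,s),\qquad \mu(t)=T-3e(t),
\end{aligned}\tag{3}$$

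with $C(t,t)=r(t,t)=1$. They have a unique locally bounded solution [3]. Since this solution also describes the disordered model [2,3], $e(t)$ stays above the ground state energy of that model, which is $-0.676\ldots$ in our units [12].

All our results are governed by the number

$$\lambda=\max_{|v|=1}\Gamma(v,v,v)=\max_{|v|=1}\|\Gamma(v)\|. \tag{4}$$

The two maxima agree by Banach's theorem on symmetric multilinear forms. Clearly $H_{\min}=-\lambda N^{3/2}/6$. The values of (4) for $\Gamma$ and for $\gamma$ differ by a factor of at most $\sqrt2$, so we study $\gamma$.

We first recall some recoupling theory [13]. The $n\times n$ matrices split into spins $L=0,\dots,n-1$, with projectors $P_L$ and real orthonormal bases $S_{Lm}$. The matrices $\gamma_a=(\gamma_{abc})_{bc}$ are such a basis for $L=l$. The map $\Phi_L(Y)=\frac n{2L+1}\sum_mS_{Lm}YS_{Lm}^{\mathsf T}$ multiplies spin $J$ matrices by

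$$p_J(L)=p_L(J)=(-1)^{J+L}\,n\begin{Bmatrix}l&l&J\\ l&l&L\end{Bmatrix}. \tag{5}$$

This map is unital and completely positive, so $|p_J(L)|\le1$. The $p_J(L)$ are the Racah polynomials ${}_4F_3(-J,J+1,-L,L+1;1,1+n,1-n;1)$, and satisfy [14]

$$\sum_L(2L+1)p_J(L)p_{J'}(L)=\frac{n^2\delta_{JJ'}}{2J+1}, \tag{6}$$

$$b(J+1)(p_{J+1}-p_J)-b(J)(p_J-p_{J-1})=-\omega_L(2J+1)p_J. \tag{7}$$

Here $b(\xi)=\xi(1-\xi^2/n^2)$ and $\omega_L=2L(L+1)/n^2$. Note that $\omega_l\to1/2$.

We need a uniform bound on $p_J(L)$, which we get from the WKB method of Schulten and Gordon [15] with control of the errors. Suppose that $\omega_L\in[\frac14,\frac34]$. Put $\xi=J+\frac12$ and $\omega=\omega_L+3/(4n^2)$. Then (7) reads

$$b(J+1)p_{J+1}+b(J)p_{J-1}=2b(\xi)\cos k(\xi)\,p_J,\qquad \cos k=1-\frac{\omega}{1-\xi^2/n^2}.$$

The turning point $k=\pi$ lies at $\xi_*=n\sqrt{1-\omega/2}$, and below it

$$b\sin k=\sqrt{2\omega}\;\xi\sqrt{\xi_*^2-\xi^2}\,/n. \tag{8}$$

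Let $D=\min(\xi,\xi_*-\xi)$. The first two derivatives of $\ln b$ and $\ln\sin k$ are $O(D^{-1})$ and $O(D^{-2})$. Also $k'=O(D^{-1}\sin k)$ and $k''=O(D^{-2})$.

Insert $\varphi_J=(b\sin k)^{-1/2}\exp(i\int_0^\xi k)$ in the recurrence. The two terms on the left become

$$b\varphi_J\,e^{\pm ik}\left[1\mp\tfrac12k'\cot k+\tfrac i2k'+O(D^{-2})\right].$$

The terms in $k'$ cancel in the sum, leaving a residual $O(b|\varphi_J|/D^2)$.

Define $W_J=b(J+1)(p_{J+1}\varphi_J-p_J\varphi_{J+1})$. As $p$ is real, for $J'=J$ and $J'=J+1$ we have

$$p_{J'}=-\frac{{\rm Im}(W_J\bar\varphi_{J'})}{b(J+1)\,{\rm Im}(\bar\varphi_J\varphi_{J+1})},$$

and the denominator is $1+O(1/D)$. The difference $W_J-W_{J-1}$ is $-p_J$ times the residual, hence $O(|W_J|/(D^2\sin k))$. The sum of $1/(D^2\sin k)$ from a large constant up to $\xi_*-n^{1/3}$ is bounded. Thus $W_J$ is bounded, and $p_J^2\le c/(b\sin k)$ in this range. At its upper end $p_J=O(n^{-1/3})$ and $p_J+p_{J+1}=O(n^{-2/3})$.

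For larger $J$ put $q_J=(-1)^Jp_J$, so that

$$b(J+1)(q_{J+1}-q_J)-b(J)(q_J-q_{J-1})=4\xi n^{-2}(\xi^2-\xi_*^2+\tfrac38)\,q_J .$$

For $|\xi-\xi_*|\le n^{1/3}+1$, the quantity $|q_J|+n^{1/3}|q_J-q_{J-1}|$ grows by at most a factor $1+cn^{-1/3}$ per step. It therefore remains $O(n^{-1/3})$. For $\xi>\xi_*$ the coefficient on the right is positive. Induction downwards from $b(n)=0$ then shows that $|q_J|$ decreases with $J$. Altogether, for every $J$,

$$|p_J(L)|\le c\left[(J+1)^{-1/2}+n^{-1/3}\right]\qquad\text{if }\omega_L\in[\tfrac14,\tfrac34]. \tag{9}$$

We can now bound $\lambda$ from above. The splitting we use is modelled on Li's estimate for trilinear oscillatory integrals [16], which has the same exponent.

For real unit vectors $u,v$, let $w_L$ be the squared Hilbert-Schmidt norm of $P_L(uv^{\mathsf T})$. Let $s_J=\langle P_J(uu^{\mathsf T}),P_J(vv^{\mathsf T})\rangle$. Then $\sum w_L=1$, $\sum|s_J|\le1$ and $w_l=|\gamma(u,v)|^2$. The definition of $\Phi_L$ gives $w_L=\frac{2L+1}n\sum_Jp_J(L)s_J$, and (6) inverts this to $s_J=\frac{2J+1}n\sum_Lp_J(L)w_L$. With $J_0=\lfloor n^{2/3}\rfloor$ we get

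$$w_l=\sum_{J>J_0}p_J(l)s_J+\frac1n\sum_Lw_LQ_L,\qquad Q_L=\sum_{J\le J_0}(2J+1)p_J(l)p_J(L). \tag{10}$$

The first sum is $O(n^{-1/3})$ by (9). If $\omega_L\in[\frac14,\frac34]$, then (9) gives $|Q_L|\le cJ_0$. For the other $L$ the same bound follows from $|p|\le1$ and the Christoffel-Darboux identity for (7),

$$(\omega_L-\omega_l)Q_L=b(J_0+1)\left[p_{J_0+1}(l)p_{J_0}(L)-p_{J_0}(l)p_{J_0+1}(L)\right].$$

Hence $w_l\le cn^{-1/3}$ and $\lambda\le cn^{-1/6}$.

This order is attained by three spin states at $120^\circ$, squeezed to the scale familiar from [17]. By the generating function of the $3j$ symbols [13], for $m_1+m_2+m_3=0$,

$$\begin{pmatrix}l&l&l\\ m_1&m_2&m_3\end{pmatrix}\propto\prod_j\sqrt{(l+m_j)!\,(l-m_j)!}\int d\alpha\;e^{-im\cdot\alpha}\prod_{i<j}\sin^l\frac{\alpha_i-\alpha_j}2 .$$

The integral runs over the torus of angle differences. The product of sines is largest at $\pm\alpha^*$, where $\alpha^*=(0,\frac{2\pi}3,\frac{4\pi}3)$. At $\pm\alpha^*+\zeta$, with $\sum\zeta_j=0$, its logarithm is ${\rm const}-l\,\zeta\cdot\zeta/2+O(l|\zeta|^3)$.

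Take $|m_j|\le w=\lfloor\kappa l^{2/3}\rfloor$ with $\kappa$ small, and shift the contour by $-im/l$. Near each maximum the integrand becomes, up to an $m$-independent factor,

$$\exp\left[\mp im\cdot\alpha^*-\frac{|m|^2}{2l}-\frac{l|\zeta|^2}2+O(l|\zeta|^3+\kappa^3)\right].$$

Outside small fixed neighbourhoods of the maxima it is smaller by a factor $e^{-cl}$. The factorials give $l!^3\exp[|m|^2/2l+o(1)]$. Therefore

$$\begin{pmatrix}l&l&l\\ m_1&m_2&m_3\end{pmatrix}=\begin{pmatrix}l&l&l\\0&0&0\end{pmatrix}\left[\cos(m\cdot\alpha^*)+O(\kappa^3)+o(1)\right]. \tag{11}$$

The square of the prefactor is asymptotic to $2/(\pi\sqrt3\,l^2)$ [13].

Contract (11) with the three unit vectors whose components are $e^{im\alpha_j^*}/\sqrt{2w+1}$ for $|m|\le w$. There are more than $3w^2$ terms, and $\cos^2(m\cdot\alpha^*)\ge\frac14$ in each. The value of $\gamma$ on these vectors thus has modulus at least $c\sqrt{w/n}$. Taking real and imaginary parts loses at most a factor 8. We have proved that

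$$\boxed{\lambda\asymp N^{-1/6},\qquad H_{\min}\asymp-N^{4/3}.} \tag{12}$$

It follows that the Gibbs measure is condensed at every temperature. The cap of radius $\kappa\sqrt N$ around a minimum has uniform measure at least $(c\kappa)^N$. On it $H\le(1-3\kappa)H_{\min}$, because $|\nabla H|\le\lambda N/2$. The Gibbs weight of $\{H>(1-4\kappa)H_{\min}\}$ is thus at most $(c\kappa)^{-N}e^{-\kappa|H_{\min}|/T}$, which tends to zero. The extensive static energy found in [5] is never the equilibrium one.

To show that the MC state nevertheless lives long, we need the Hessian at a typical point to be bounded. Let $X=\sum g_a\gamma_a$, with independent standard Gaussians $g_a$. Write ${\rm tr}=n^{-1}{\rm Tr}$, $\nu_p=\mathbb E\,{\rm tr}X^p$ and $\Phi=\Phi_l$. As usual for Gaussian matrix series [18], integration by parts gives

$$\nu_{p+2}=\sum_{s=0}^p\mathbb E\,{\rm tr}\left[X^{p-s}\Phi(X^s)\right]. \tag{13}$$

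We take $p$ even and $p\le c_1\ln n$, with $c_1$ small. Let $\Pi$ be the average of conjugations by rotations, weighted with the heat kernel at time $n^{-1/4}$. It multiplies spin $J$ by $\exp[-n^{-1/4}J(J+1)]$. We split $\Phi$ into the self-adjoint parts $\Phi(1-\Pi)$ and $\Phi\Pi$.

The first part has norm at most 2 for the operator norm on matrices. By (9) it has norm at most $2\kappa$ for the Hilbert-Schmidt norm, with $\kappa=cn^{-1/16}$. By interpolation its norm on the Schatten class $p/s$ is at most $2\kappa^{2s/p}\le2^{1-s}$, for $s\le p/2$. Hölder's inequality and the symmetry $s\leftrightarrow p-s$ bound its contribution to (13) by $8\nu_p$.

For the second part, Schur's lemma gives $\mathbb EX^s=\nu_s\mathbb 1$, so the means contribute $\sum\nu_s\nu_{p-s}$. The fluctuations are bounded by the Gaussian Poincaré inequality and the orthonormality of the $\gamma_a$:

$$\sum_m{\rm Var}\,\langle S_{Jm},X^s\rangle\le\mathbb E\sum_m\Big\|\sum_{i=0}^{s-1}X^iS_{Jm}X^{s-1-i}\Big\|_{HS}^2\le(2J+1)s^2\nu_{2s-2}.$$

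The last step is made in the eigenbasis of $X$, where the array $\sum_m(S_{Jm})_{ij}^2$ has row and column sums $(2J+1)/n$.

Summing over $J$, the covariance in each term of (13) is at most $cp^2n^{-3/4}(\nu_{2s-2}\nu_{2p-2s-2})^{1/2}$. Since $\nu_2=1$, the product of moments is at most $\nu_{2p}$. Hypercontractivity gives $\|Q\|_2\le3^p\|Q\|_1$ for a Gaussian polynomial $Q$ of degree $p$. Thus $\nu_{2p}\le n^{-1}\mathbb E({\rm Tr}X^p)^2\le9^pn\nu_p^2$, and the covariances add up to at most $cp^33^pn^{-1/4}\nu_p\le\nu_p$.

We conclude that $\nu_{p+2}\le10\sum_s\nu_s\nu_{p-s}$. Comparison with the Catalan recursion gives $\nu_p\le40^{p/2}$. Taking $p\simeq c_1\ln n$ in $\mathbb E\|X\|\le(n\nu_p)^{1/p}$, we find for a standard Gaussian vector $g$

$$\mathbb E\|\Gamma(g)\|\le c. \tag{14}$$

The bound extends to any centred vector $Y$ that is a 3-Lipschitz function of standard Gaussian variables. Indeed $v\cdot Y$ is then subgaussian with variance parameter $9|v|^2$. For such vectors Talagrand's comparison theorem [19] bounds the mean of any norm by an absolute multiple of its Gaussian mean. So there is an absolute constant $M$ with $\mathbb E\|\Gamma(Y)\|\le M-2$. By Gaussian concentration, $\|\Gamma(Y)\|\le M-1$ except with probability $\exp[-1/(18\lambda^2)]$.

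We now turn to the dynamics, and begin by making the noise additive. For $z\in\mathbb R^N$ let $\rho=|z|/\sqrt N$ and $U(z)=H(z/\rho)$. Consider

$$dz=-[Tz+\nabla U(z)]\,dt+\sqrt{2T}\,dB, \tag{15}$$

with $z(0)$ standard Gaussian. In polar coordinates, $|z|$ is the radius of a stationary Ornstein-Uhlenbeck process. The angular part is our dynamics with a changed clock: $z(t)/\rho=x(\sigma(t))$, where $\dot\sigma=\rho^{-2}$. Differentiation gives

$$\nabla U=\rho^{-3}\Big[\tfrac12\Gamma(z,z)-\frac{3H(z)}{|z|^2}z\Big],\qquad \|\nabla^2U\|\le\rho^{-3}\Big[\|\Gamma(z)\|+\frac{5|\Gamma(z,z)|}{|z|}\Big]. \tag{16}$$

Let $G=\{\|\Gamma(z)\|\le M,\ \frac12\le\rho\le2\}$. Because $\Gamma(z,z)-\Gamma(z',z')=\Gamma(z+z')(z-z')$, the field $\nabla U$ has an absolute Lipschitz constant $\Lambda$ on $G$. Kirszbraun's theorem extends it to $\mathbb R^N$ with the same constant. Averaging over the symmetry group makes the extension $F$ equivariant.

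Let $y$ solve (15) with $F$ in place of $\nabla U$, for the same input $\Omega=(z(0),B)$. From now until (21) we assume $T>K$, where $K=\max(2\Lambda,12M+2)$.

The process $y$ contracts distances at rate $T/2$. Shift the input by $h=(h_0,\int_0^t\dot h)$, and put $\|h\|^2=|h_0|^2+\int|\dot h|^2$. Then

$$|\delta y(t)|\le e^{-Tt/2}|h_0|+\sqrt{2T}\int_0^t\!ds\,e^{-T(t-s)/2}|\dot h(s)|\le3\|h\|,\qquad\int_0^\infty\!|\delta y|^2dt\le\frac9T\|h\|^2. \tag{17}$$

By symmetry $y(t)$ is centred, so the extension of (14) applies to it. We use it on a grid of spacing $N^{-3}$ in an interval of fixed length. With probability tending to one, $|y|\le4\sqrt N$ on the grid and $y$ moves by less than 1 between grid points. Hence $\|\Gamma(y)\|\le M$ on the whole interval with probability tending to one, uniformly in its position. In particular, on a fixed interval $[0,t_0]$ we have $y=z$ and $\rho\to1$.

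Our next step is to check that $y$ obeys (3) on $[0,t_0]$. This is the statement argued in [5], and we supply the estimates in order to be self-contained.

Let $Y_k$ be the Euler scheme for $y$ with a small step $\epsilon$. The drift is globally Lipschitz, so $\mathbb E|Y_k-y(k\epsilon)|^2\le c\epsilon N$. Each $Y_k$ is centred and 3-Lipschitz in the input, and so lies in $G$ with probability tending to one. The scalars $Y_k\cdot Y_j/N$ and $H(Y_k)/N$ are $O(N^{-1/2})$-Lipschitz on $G$. Along a subsequence they therefore converge in probability to constants $C_{kj}$ and $e_k$. Replacing the scalars in (16) by their limits gives the polynomial recursion

$$Y_{k+1}=(1-\epsilon\mu_k)Y_k-\tfrac12\epsilon g_k\Gamma(Y_k,Y_k)+\eta_{k+1}, \tag{18}$$

where $\eta_k$ are the noise increments. Up to $O(\sqrt\epsilon)$ we have $C_{kk}=g_k=1$ and $\mu_k=T-3e_k$.

Iterating (18) writes $Y_k$ as a finite sum of trees. Wick's theorem turns the mean scalar product of two trees into connected cubic graphs. Graphs with a bridge vanish, as there is no invariant vector. Across a two-edge cut the amplitude factorizes as $A_1A_2/N$, by Schur's lemma. If all the resulting factors have two vertices, the graph is melonic and its amplitude is $N$.

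Any other factor is a simple 2-connected graph. Its vertices can be ordered so that each, except the first and the last, has both an earlier and a later neighbour [20]. Contract the tensors $\gamma$ in this order. By (2), no intermediate vertex increases the norm, and the last one costs a factor $\sqrt n$.

Counting edges shows that a cycle, of some length $k\ge3$, closes before the last vertex. When the first one closes we have a cycle with isometric trees attached. By (6) and (9), splitting the sum at $J_0$, its squared norm is

$${\rm Tr}\,\Phi^k\le\sum_J(2J+1)|p_J(l)|^3\le cn^{2/3}.$$

The tensor $d$ contributes only a constant, so the amplitude is $O(N^{5/6})$. This crude form of melonic dominance is all we need.

In particular every tree has mean squared norm $O(N)$, so the replacement leading to (18) changes $Y_k$ by $o(\sqrt N)$. By hypercontractivity, $C_{kj}$ and $e_k$ are also the limits of the corresponding means in (18).

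In a melonic graph each vertex has a unique partner, the other vertex of its factor. The two are joined by three melonic two-point subgraphs. Take the vertex that appears explicitly in (18), and let its partner be at step $s$. The subgraph on the partner's outgoing leg sums to a response, $r_{kj}=\lim N^{-1}\mathbb E\,{\rm Tr}\,\partial Y_k/\partial\eta_j$. Its two incoming legs can be attached in two ways. Hence

$$\begin{aligned}
N^{-1}\mathbb E\,\Gamma(Y_k,Y_k,Y_j)&\to-\epsilon\sum_sg_s\left(2C_{ks}r_{k,s+1}C_{js}+C_{ks}^2r_{j,s+1}\right),\\
N^{-1}\mathbb E\,{\rm Tr}\left[\Gamma(Y_k)\,\partial Y_k/\partial\eta_j\right]&\to-\epsilon\sum_sg_sC_{ks}r_{k,s+1}r_{sj}.
\end{aligned}\tag{19}$$

Inserted in (18), these give the Euler scheme for (3), up to $O(\sqrt\epsilon)$ in its coefficients. On $G$ both $C_{kj}$ and $\mu_k$ are bounded, and the equation for $r_{kj}$ then bounds it too. As $\epsilon\to0$, Gronwall's lemma gives convergence to the solution of (3). The paths $y/\sqrt N$ are equicontinuous in probability, so $y(t)\cdot y(s)/N\to C(t,s)$ and $H(y(t))/N\to e(t)$ uniformly on $[0,t_0]$.

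Contraction carries this to any later interval $[t,t+\theta]$. Restart a copy of $y$ at time $t-t_0$ from a fresh Gaussian vector, with the same noise. On the interval the two copies differ by $O(e^{-Tt_0/2}\sqrt N)$. The correlation and energy of $y$ are thus within $O(e^{-Tt_0/2})$ of $C(t_0+\cdot,t_0+\cdot)$ and $e(t_0+\cdot)$. Applied at fixed $t$, this shows that the solution of (3) becomes time translation invariant. It then shows that the convergence in probability is uniform in the position of the interval.

We come to the central step, which follows the true process $z$ through exponentially many intervals. Over such times it may leave $G$ and form subcritical nuclei, so it cannot be identified with $y$. Instead we compare it, in each interval, with a copy of $y$ driven by a nearby input. Define

$$\mathcal B(a)=\frac{2a^3}{3T\lambda^2}.$$

Set $a=T-12M>2$, and fix $R$ by $R^2/2=\mathcal B(a-1)$. Let $I_j=[j\theta,(j+3)\theta]$, with $\theta$ a large constant, and let $\delta$ be small.

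Call an input *good for* $I_j$ if, throughout $I_j$, $y$ lies in $G$ and its correlation and energy are within $\delta$ of (3). For large $N$ this has probability at least $\frac12$, for every $j$.

Borell's inequality [21] states that a Gaussian input is within distance $R$, in the norm $\|h\|$, of any set of probability $\frac12$, except with probability $e^{-R^2/2}$. So, with probability tending to one, for every $j\le2e^{\mathcal B(a-2)}$ there is a shift $h_j$ with $\|h_j\|\le R$ such that $\Omega-h_j$ is good for $I_j$. Let $y_j$ be the corresponding trajectory and $u_j=z-y_j$. The rest of the argument is deterministic.

On $I_j$ the Brownian motion cancels from the equation for $u=u_j$:

$$\dot u=-Tu-[\nabla U(y_j+u)-\nabla U(y_j)]+\sqrt{2T}\,\dot h_j .$$

Suppose $|u|\le2T/\lambda$, which is $o(\sqrt N)$ by (12). At the point $z'=y_j+su$, $0\le s\le1$, we have

$$\|\Gamma(z')\|\le M+s\lambda|u|,\qquad|\Gamma(z',z')|\le M|y_j|+2M|u|+\lambda|u|^2\le2M|z'|.$$

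For small $\delta$, (16) then gives $\|\nabla^2U(z')\|\le12M+s\lambda|u|$. Integrating over $s$,

$$\frac{d|u|}{dt}\le-V'(|u|)+\sqrt{2T}\,|\dot h_j|,\qquad V(s)=\frac a2s^2-\frac\lambda6s^3. \tag{20}$$

The problem has been reduced to a particle in a cubic well of depth $T\mathcal B(a)$.

On $[0,\bar s]$, with $\bar s=2(a-1)/\lambda$, we have $V'(s)\ge s$. There (20) implies the usual action bound, $\frac d{dt}V(|u|)\le\frac T2|\dot h_j|^2$. Assume that $|u_j(t_j)|\le1/\lambda$ at some $t_j\in[j\theta,(j+1)\theta]$. Then, for as long as $|u_j|\le\bar s$,

$$\lambda^2V(|u_j|)\le\tfrac a2+\tfrac23(a-1)^3<\tfrac23(a-1)^2(a+2)=\lambda^2V(\bar s).$$

Thus $|u_j|$ never reaches $\bar s$ on the rest of $I_j$. For $j=0$ the same conclusion holds from time zero. In that case $u_0(0)$ is the initial part of the shift, so $|u_0(0)|\le R<\bar s$, and $V(s)\le Ts^2/2$ gives $V(|u_0|)\le TR^2/2$.

It remains to pass to the next interval. Below $\bar s$ we have $d|u|/dt\le-|u|+\sqrt{2T}|\dot h_j|$. The integral of $|u_j|^2$ over the rest of $I_j$ is therefore at most $c/\lambda^2$, with $c$ depending only on $T$. By (17) the same holds for $|y_j-y_{j+1}|^2$. Since $u_{j+1}=u_j+y_j-y_{j+1}$, for large $\theta$ there is a time $t_{j+1}\in[(j+1)\theta,(j+2)\theta]$ with $|u_{j+1}|\le1/\lambda$. This closes the induction.

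Any two times less than $\theta$ apart now lie in an interval on which $z$ is within $O(N^{1/6})$ of a single good trajectory. The correlation and energy of $z$ are then within $\delta+o(1)$ of (3). The clock has rate $\dot\sigma=1+O(\delta)$. Its effect vanishes uniformly as $\delta\to0$, because $C$ and $e$ are continuous and become time translation invariant. Since $T-K\le a-2$, we have proved that for every $T>K$ and every fixed $\tau_0$,

$$\boxed{\sup_{t\le\exp\mathcal B(T-K)}\ \sup_{0\le\tau\le\tau_0}\left\{\Big|\frac{x(t+\tau)\cdot x(t)}N-C(t+\tau,t)\Big|+\Big|\frac{H(x(t))}N-e(t)\Big|\right\}\to0} \tag{21}$$

in probability as $N\to\infty$. Here $K$ is an absolute constant.

We finally show that the MC state does decay, and here $T>0$ is arbitrary. In the glassy phase we have no description of the state at very long times. We use only the fact that its entropy production must have become small.

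Fix $E\ge0$ and $\varepsilon>0$. Now let $a=T+3E$, with $V$ defined by (20) for this $a$, and take $t\ge\exp[(1+\varepsilon)\mathcal B(a)]$. Let $f_t$ be the density of $x(t)$ with respect to the Gibbs measure $\pi$. For large $N$ we have $|\ln f_0|\le N^2$, and the maximum principle preserves this bound.

By Stein's theorem [22], a symmetric Markov semigroup extends analytically to contractions of $L^p$ in the sector $|\arg t|<\frac\pi2(1-|2/p-1|)$. Take $p=1+N^{-2}$, so that $\|f_0\|_p\le3$. Cauchy's estimate gives $\|\partial_tf_t\|_1\le cN^2/t$, and hence

$$\mathcal I=\int\frac{|\nabla_Sf_t|^2}{f_t}\,d\pi=-\frac1T\int\partial_tf_t\,\ln f_t\;d\pi\le\frac{cN^4}t. \tag{22}$$

This bound controls the forces. Let $\chi(H)$ increase smoothly from 0 at $-(E+1)N$ to 1 at $-EN$, with $\chi'\le2/N$. Since $H$ is a harmonic cubic, $\Delta_SH=-3(1+1/N)H$. Integration by parts gives

$$\mathbb E\,\chi\Big[\frac{|\nabla_SH|^2}T+3\Big(1+\frac1N\Big)H\Big]=\int\chi\,\nabla_SH\cdot\nabla_Sf_t\,d\pi+\mathbb E\,\chi'|\nabla_SH|^2\le N. \tag{23}$$

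The inequality uses (22) and $|\nabla_SH|\le\lambda N/2$. As $\chi H\ge-(E+1)N$, we obtain $\mathbb E\,\chi(|\nabla_SH|^2+|H|)\le cN$. So, apart from probability $o(1)$, the event $H>-EN$ implies $|H|\le N\ln N$ and $|\Gamma(x,x)|\le c\sqrt N\ln N$.

Let $v$ be a unit vector minimizing $H$, so that $\Gamma(v,v)=-\lambda v$. Its images under the symmetry group have the same property. Their mean squared overlap with any vector $w$ is $|w|^2/N$. By Chebyshev's inequality and Fubini's theorem we can fix one image, again called $v$, such that

$$|v\cdot x|\le\ln N,\qquad|v\cdot\Gamma(x,x)|\le\ln^2N$$

also hold on this event, apart from probability $o(1)$. Let $\mathcal A$ be the set where $H>-EN$ and all these bounds hold. We must show that $\mathbb P(x(t)\in\mathcal A)\to0$.

Write $x=sv+\sqrt{1-s^2/N}\,y$, with $y\perp v$ and $|y|^2=N$. Then

$$H(x)=\Big(1-\frac{s^2}N\Big)^{3/2}H(y)+\frac s2\Big(1-\frac{s^2}N\Big)\Gamma(y,y,v)-\frac\lambda6s^3. \tag{24}$$

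The Gibbs measure is $e^{-\mathcal W}ds\,dy$, where $\mathcal W=H/T-\frac{N-3}2\ln(1-s^2/N)+{\rm const}$.

Suppose $(s_0,y)\in\mathcal A$. The identity $v\cdot\Gamma(x,x)=(1-s^2/N)\Gamma(y,y,v)-\lambda s^2$ gives $\Gamma(y,y,v)=O(\ln^2N)$. Then (24) gives $-E-o(1)\le H(y)/N\le2\ln N$. Along the meridian through this point, for $|s|\le5a/\lambda$, it follows that

$$T[\mathcal W(s)-\mathcal W(s_0)]\le V(s)+o(\lambda^{-2}). \tag{25}$$

For $s\ge s_0$ we have $V(s)\le T\mathcal B(a)$. For $s_1\in[4a/\lambda,4a/\lambda+1]$ we have $V(s_1)\le-4T\mathcal B(a)$. Every point of $\mathcal A$ is therefore joined to a much deeper region by a path with barrier at most $(1+o(1))\mathcal B(a)$.

Put $\phi=\sqrt{f_t}$, and use $\phi(s_0)^2\le2\phi(s_1)^2+2(s_1-s_0)\int_{s_0}^{s_1}(\partial_s\phi)^2ds$. With (25) this yields

$$\phi(s_0)^2e^{-\mathcal W(s_0)}\le2e^{-3\mathcal B(a)}\phi(s_1)^2e^{-\mathcal W(s_1)}+\frac c\lambda\,e^{(1+o(1))\mathcal B(a)}\int_{s_0}^{s_1}|\nabla_S\phi|^2e^{-\mathcal W}ds .$$

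Average over $s_1$ and integrate over $\mathcal A$, where $|s_0|\le\ln N$. We find

$$\mathbb P(x(t)\in\mathcal A)\le c\ln N\left[e^{-3\mathcal B(a)}+\lambda^{-1}e^{(1+o(1))\mathcal B(a)}\,\mathcal I\right],$$

which tends to zero by (22). Thus, for all $T>0$, $E\ge0$ and $\varepsilon>0$,

$$\boxed{\sup_{t\ge\exp[(1+\varepsilon)\mathcal B(T+3E)]}\mathbb P\big(H(x(t))>-EN\big)\to0\qquad(N\to\infty).} \tag{26}$$

For $E=1$ the energy is already below anything the disordered model can reach, and so below the solution of (3).

Define the lifetime $t_*$ as the first time at which $|H(x(t))/N-e(t)|$ exceeds $\frac14$. By (21) and (26), with probability tending to one,

$$\frac{2(T-K)^3}{3T}\le\lambda^2\ln t_*\le(1+\varepsilon)\frac{2(T+3)^3}{3T}. \tag{27}$$

For every $T>K$, then, $\ln t_*\asymp N^{1/3}$. As $\lambda^2=36H_{\min}^2/N^3$, the ratio of $\ln t_*$ to $T^2N^3/54H_{\min}^2$ is $1+O(1/T)$. The lifetime grows with temperature because the barrier is entropic: the nucleus must concentrate a squared amplitude of order $N^{1/3}$ in one mode.

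The FH solution thus describes a supercooled liquid in the literal sense. At high temperature it remains accurate until nucleation, far beyond the fixed times covered by perturbation theory. At low temperature its aging cannot outlast $\exp O(N^{1/3})$. Indeed, whenever $N^{-1/3}\ln t\to\infty$, (26) shows that the energy per component tends to $-\infty$, which has no counterpart in the $p$-spin glass.

We have not computed $K$, and our lower bound on the lifetime does not reach the glassy phase. Whether the exponent $1/3$ is also attained there remains open. So does the time needed, after nucleation, to reach the ground state energy (12).
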